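# A short proof that connector algebras capture C/E and P/T nets with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question about any algebra of connectors is which behaviours it can express. Bruni, Melgratti, Montanari and Sobociński answered it for stateless connectors extended with buffers: terms correspond, move for move, to Petri nets with boundaries. This holds for one-place and for unbounded buffers, under strong and under weak semantics. We give a short, self-contained proof. The simplifications are: i) a net is encoded as a plain series composition, so that no feedback loop, general permutation or relational normal form is needed; ii) the weak rule is checked on nets, where it amounts to adding two equations; and iii) a single argument covers all four cases. We also repair a convention on duplicate transitions that is unsound for C/E nets.

## 1. Introduction

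In a component-based system, the interaction between components is governed by *connectors*. The algebra of stateless connectors [3] builds them, in series and in parallel, from ten constants. Adding one-place buffers gives the *Petri calculus*, and adding unbounded buffers gives the *P/T calculus*. Each has a strong semantics and a weak one, in which consecutive moves can be merged.

*Nets with boundaries* are Petri nets whose transitions may be attached to ports on a left and a right interface. They too compose in series and in parallel. The main theorem of Bruni, Melgratti, Montanari and Sobociński [5] says that the two formalisms agree. For both kinds of buffer and both semantics:

- the compositional translation from terms to nets preserves and reflects labelled transitions [5, Theorems 8.1–8.3, Proposition 8.4];
- there is a translation from nets to terms, with one buffer per place, that preserves and reflects labelled transitions [5, Theorems 9.11, 9.16, 9.18, 9.19].

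These eight statements are Theorems 5.1 and 6.3 below. The only external result we use is Dickson's Lemma. The congruence property and the finite signature for P/T nets follow in a few lines. We do not treat the separate reformulation of the P/T calculus in the tile model [5, Section 10].

One definition needs a correction. In [5], transitions with identical connections are identified after each composition. For strong C/E nets this makes the first statement false, so we keep such transitions apart, as is done in [12, 14]. Appendix A gives the counterexample and shows that nothing is lost.

**Origin of the work.** The C/E correspondence goes back to Sobociński [13] and the P/T correspondence to Bruni, Melgratti and Montanari [4]. The full account in [5] rests on about twenty auxiliary results. Its encoding of a net puts all the places in parallel inside a feedback loop. To wire them up, it develops permutations, many-wire duplicators, inverse and direct functional forms, relational forms, amplifiers and multirelational forms.

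**Roadmap.** We put the places in series instead. A *bus* with one wire per transition runs through the whole term and carries the multiset being fired. Each place reads off the bus how many tokens it gains and loses, and passes the bus on unchanged. Reading one linear form off the bus is therefore all the wiring we need, and it is defined by a direct recursion. The proof has two auxiliary results, Theorem 3.5 and Lemma 6.2.

**Structure of the paper.** Section 2 fixes notation. Sections 3 and 4 present the nets and the calculi. Sections 5 and 6 contain the two translations. Section 7 discusses related work and Section 8 concludes.

## 2. Background

A multiset on a finite set $S$ is a vector in $\mathbb N^S$. Vectors are added and ordered pointwise, subsets are $0/1$ vectors, and an element of $S$ is identified with its unit vector. We write $(u,v)$ for concatenation, $\varepsilon$ for the empty vector and $f\cdot u$ for the scalar product. *Dickson's Lemma* [6] states that every subset of $\mathbb N^S$ has finitely many minimal elements.

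To avoid a clash with the transitions of a net, we call a labelled transition $A\xrightarrow[\beta]{\alpha}B$ a *move*. Its label $\alpha/\beta$ records what is observed on the left and on the right boundary. *Bisimilarity* is the largest symmetric relation in which every move of one state is matched by an equally labelled move of the other, with related targets.

The four settings of [5] are described by the set $D$ of possible contents of a place and the set $K$ of values that a wire can carry.

| setting | $D$ | $K$ |
|---|---|---|
| strong C/E | $\{0,1\}$ | $\{0,1\}$ |
| weak C/E | $\{0,1\}$ | $\mathbb N$ |
| strong P/T | $\mathbb N$ | $\mathbb N$ |
| weak P/T | $\mathbb N$ | $\mathbb N$ |

We fix one of them throughout.

**Definition 2.1 (Place rule).** For $x,y\in D$ and $a,b\in\mathbb N$, write $x\,[a,b\rangle\,y$ when $x+a=y+b$ and, in the strong settings only, also $b\le x$ and $x+a\in D$.

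Here a place holding $x$ tokens receives $a$, releases $b$ and is left with $y$. The rule always forces $a,b\in K$.

## 3. Nets with boundaries

**Definition 3.1 (Net).** A *net* $N:m\to n$ consists of:

- finite sets $P$ of places and $T$ of transitions;
- for each $t\in T$, a pre-set and a post-set ${}^\circ t,\,t^\circ\in K^P$, and connections ${}^\bullet t\in K^m$, $t^\bullet\in K^n$ to the left and right ports;
- a symmetric relation $\#$ on $T$, called *contention*.

The vector $({}^\circ t,t^\circ,{}^\bullet t,t^\bullet)$ is the *footprint* of $t$. If $K=\mathbb N$, contention is empty. If $K=\{0,1\}$, it is reflexive and contains every pair of transitions whose footprints have a $1$ in the same position.

Footprints and their four parts extend linearly to multisets of transitions. A *step* is a multiset $t_1+\dots+t_k$, with $k\ge0$, such that $t_i\mathrel{\#}t_j$ for no $i\ne j$. Thus for $K=\mathbb N$ every multiset is a step, and for $K=\{0,1\}$ the steps are the sets without two distinct contending members. In both cases any multiset below a step is a step, and

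$$\text{the footprint of a step has all its entries in }K.\tag{1}$$

### 3.1. Labelled semantics

**Definition 3.2 (Moves of a net).** For markings $x,y\in D^P$, write $N_x\xrightarrow[\beta]{\alpha}N_y$ when some step $u$ satisfies

$${}^\bullet u=\alpha,\qquad u^\bullet=\beta,\qquad x_p\,[\,(u^\circ)_p,\,({}^\circ u)_p\,\rangle\,y_p\quad\text{for all }p\in P.$$

In the weak settings the last condition is the banking rule $x+u^\circ=y+{}^\circ u$. The strong P/T setting adds ${}^\circ u\le x$. The strong C/E setting further requires $u^\circ$ to be disjoint from $x$. These are the four firing rules of [5, Section 2].

### 3.2. Composition

The net $M\otimes N$ is the disjoint union of $M$ and $N$, with the ports of $M$ listed first and no contention between the two parts. Its steps are the pairs $(u,v)$ of a step of $M$ and a step of $N$.

**Definition 3.3 (Series composition).** Let $M:l\to m$ and $N:m\to n$. A *synchronisation* is a step $(u,v)$ of $M\otimes N$ with $u^\bullet={}^\bullet v$. Its *outer footprint* is

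$$\big(({}^\circ u,{}^\circ v),\ (u^\circ,v^\circ),\ {}^\bullet u,\ v^\bullet\big).$$

The net $M;N:l\to n$ has the places of $M\otimes N$. Its transitions are the minimal non-zero synchronisations, with their outer footprints. Two of them, $w$ and $w'$, are in contention when $w+w'$ is not a step of $M\otimes N$.

This is a net. It is finite by Dickson's Lemma, and its footprints have entries in $K$ by (1). If $K=\mathbb N$, its contention is empty. If $K=\{0,1\}$, then $w+w$ is never a step, and by (1) neither is $w+w'$ when the two footprints overlap.

**Remark 3.4.** These are the nets and operations of [5], with two changes. We add the diagonal to the contention of a C/E net, which only records that a transition cannot occur twice in a step. We also allow distinct transitions to have equal footprints (see Appendix A).

**Theorem 3.5.** *Let $x,y$ be markings of $M$ and $x',y'$ markings of $N$.*

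(i) $(M\otimes N)_{(x,x')}\xrightarrow[(\beta,\beta')]{(\alpha,\alpha')}(M\otimes N)_{(y,y')}$ *iff* $M_x\xrightarrow[\beta]{\alpha}M_y$ *and* $N_{x'}\xrightarrow[\beta']{\alpha'}N_{y'}$.

(ii) $(M;N)_{(x,x')}\xrightarrow[\beta]{\alpha}(M;N)_{(y,y')}$ *iff* $M_x\xrightarrow[\gamma]{\alpha}M_y$ *and* $N_{x'}\xrightarrow[\beta]{\gamma}N_{y'}$ *for some $\gamma$.*

*Proof.* (i) Steps of $M\otimes N$ are pairs of steps, and Definition 3.2 is checked one place at a time.

(ii) Let $w_1,\dots,w_k$ be transitions of $M;N$, repetitions allowed. Each is a step of $M\otimes N$, and contention is a binary relation. Hence their sum $w$ is a step of $M\otimes N$ iff $w_i+w_j$ is one for all $i\ne j$, that is, iff they form a step of $M;N$. In that case, by linearity, $w$ is a synchronisation whose outer footprint is the footprint of that step.

Every synchronisation is such a sum, by induction on its size. Indeed, a non-zero one lies above a minimal non-zero one, and the difference is again a synchronisation.

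So the footprints of the steps of $M;N$ are exactly the outer footprints of the synchronisations $(u,v)$. The claim follows from Definition 3.2, with $\gamma=u^\bullet={}^\bullet v$. ∎

## 4. Petri calculus and P/T calculus

Terms are given by

$$A\ ::=\ \langle x\rangle\ \mid\ C\ \mid\ A\otimes A\ \mid\ A;A .$$

The buffer $\langle x\rangle$, with $x\in D$, has sort $(1,1)$. The *stateless constants* $C$ are the six below and their mirror images $C^\dagger$, which have the two sides of the sort and of each label exchanged.

| $C$ | sort | labels ($a,b\in\mathbb N$) | $C^\dagger$ |
|---|---|---|---|
| $\mathsf I$ | $(1,1)$ | $a\,/\,a$ | $\mathsf I$ |
| $\mathsf X$ | $(2,2)$ | $(a,b)\,/\,(b,a)$ | $\mathsf X$ |
| $\Delta$ | $(1,2)$ | $a\,/\,(a,a)$ | $\nabla$ |
| $\mathsf V$ | $(2,1)$ | $(a,b)\,/\,(a+b)$ | $\Lambda$ |
| $\bot$ | $(1,0)$ | $a\,/\,\varepsilon$ | $\top$ |
| $\uparrow$ | $(0,1)$ | $\varepsilon\,/\,0$ | $\downarrow$ |

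Sorts add under $\otimes$. The term $A;B$ requires sorts $(l,m)$ and $(m,n)$, and has sort $(l,n)$. Unbracketed composites associate to the left.

Moves are generated by two axiom schemes:

- **(Con)** $C\xrightarrow[\beta]{\alpha}C$, for each listed label $\alpha/\beta$ of $C$ with all entries in $D$;
- **(Buf)** $\langle x\rangle\xrightarrow[b]{a}\langle x+a-b\rangle$, for $a,b\in\mathbb N$ with $b\le x$ and $x+a\in D$;

and by the rules

$$\frac{A\xrightarrow[\gamma]{\alpha}A'\qquad B\xrightarrow[\beta]{\gamma}B'}{A;B\xrightarrow[\beta]{\alpha}A';B'}\ \textbf{(Cut)}\qquad\qquad\frac{A\xrightarrow[\beta]{\alpha}A'\qquad B\xrightarrow[\beta']{\alpha'}B'}{A\otimes B\xrightarrow[(\beta,\beta')]{(\alpha,\alpha')}A'\otimes B'}\ \textbf{(Ten)}.$$

The weak settings also have the rule

$$\frac{A\xrightarrow[\beta]{\alpha}A'\qquad A'\xrightarrow[\beta']{\alpha'}A''}{A\xrightarrow[\beta+\beta']{\alpha+\alpha'}A''}\ \textbf{(Weak)}.$$

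For $D=\{0,1\}$ this is the Petri calculus of [5, Section 6], and for $D=\mathbb N$ it is the P/T calculus of [5, Section 7]. Their idling rule consists of the all-zero instances of (Con) and (Buf).

We separate structure from state in terms, just as in nets. A *circuit* $E$ is a term with the contents of its buffers erased, each buffer being written $\bigcirc$. The occurrences of $\bigcirc$ are its *places*. Filling them according to a marking $x$ gives a term $E_x$, and every term arises in this way from a unique $E$ and $x$.

## 5. Translating terms to nets

The translation is that of [5, Section 8].

- The net $[\![\bigcirc]\!]$ has one place and two transitions. One is attached to the left port and produces a token. The other is attached to the right port and consumes a token.
- The net $[\![C]\!]$ has no places, and one transition for each parameter in the labels of $C$. Its connections are obtained by setting that parameter to $1$ and the other, if any, to $0$.
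- $[\![E;E']\!]=[\![E]\!];[\![E']\!]$ and $[\![E\otimes E']\!]=[\![E]\!]\otimes[\![E']\!]$.

In the first two cases contention is the least relation allowed by Definition 3.1. The net $[\![E]\!]$ has the same places as $E$, and the term $E_x$ is translated to $[\![E]\!]_x$.

In the nets $[\![\bigcirc]\!]$ and $[\![C]\!]$, a multiset is a step exactly when its footprint has all entries in $K$. Hence

$$\begin{gathered}{}[\![C]\!]\text{ has exactly the listed labels of }C\text{ with all entries in }K,\\ [\![\bigcirc]\!]_x\xrightarrow[b]{a}[\![\bigcirc]\!]_y\iff x\,[a,b\rangle\,y.\end{gathered}\tag{2}$$

**Theorem 5.1.** *Let $E$ be a circuit and $x$ a marking.*

(i) *If $E_x\xrightarrow[\beta]{\alpha}B$, then $B=E_y$ for some $y$ with $[\![E]\!]_x\xrightarrow[\beta]{\alpha}[\![E]\!]_y$.*

(ii) *If $[\![E]\!]_x\xrightarrow[\beta]{\alpha}[\![E]\!]_y$, then $E_x\xrightarrow[\beta]{\alpha}E_y$.*

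*Proof.* (i) We use induction on the derivation. The axioms are covered by (2), since $D\subseteq K$ and every instance of (Buf) obeys the place rule. (Cut) and (Ten) are covered by Theorem 3.5. For (Weak), the inductive hypothesis applied to the two premises in turn gives markings $z,y$ and steps $u,v$ with

$$x+u^\circ=z+{}^\circ u,\qquad z+v^\circ=y+{}^\circ v.$$

Since $K=\mathbb N$, the multiset $u+v$ is a step. Its label is the sum of the two labels, and adding the equations shows that it leads from $x$ to $y$.

(ii) We use induction on $E$. For a composite, apply Theorem 3.5, the inductive hypothesis, and (Cut) or (Ten). For a constant or a buffer in a strong setting, the moves in (2) are exactly the axioms.

It remains to derive the moves in (2) in a weak setting. A listed label of $C$ is zero or a sum of labels of single transitions of $[\![C]\!]$. These are instances of (Con), and (Weak) adds them up.

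For a buffer, let $x+a=y+b$ with $x,y\in D$, and use induction on $a+b$. The case $a=b=0$ is an instance of (Buf). If $x>0$ and $b>0$, begin with $\langle x\rangle\xrightarrow[1]{0}\langle x-1\rangle$. Otherwise either $x=0$ and $a\ge b$, or $b=0$ and $x+a=y$. Both give $a>0$ and $x+1\in D$, so we can begin with $\langle x\rangle\xrightarrow[0]{1}\langle x+1\rangle$. In each case the inductive hypothesis supplies the remainder of the move, and (Weak) joins the two parts. ∎

Theorem 3.5 and (2) therefore transfer to terms, and we shall not need (Weak) again.

**Corollary 5.2.** *In every setting, the moves of $A;B$ and $A\otimes B$ are exactly those obtained from moves of $A$ and $B$ by one use of (Cut) and (Ten), respectively. The moves of constants and buffers are those in (2).* ∎

## 6. Translating nets to terms

### 6.1. Taps

A *stateless* term, that is, one without buffers, can only move to itself. It is thus described by its set of labels. We say that it *computes* a function $\varphi$ if these are exactly the labels $\alpha/\varphi(\alpha)$ that have all entries, on both sides, in $K$.

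The *mirror image* $A^\dagger$ of a stateless term is obtained by mirroring each constant and reversing each series composition. By Corollary 5.2, its labels are those of $A$ with the two sides exchanged.

For a constant $C$, put $C^0={\uparrow};{\downarrow}$ and $C^{r+1}=C^r\otimes C$. The term $C^0$ has sort $(0,0)$ and the single label $\varepsilon/\varepsilon$.

**Definition 6.1.** Let $k\in\mathbb N$ and $f\in\mathbb N^r$, and let $F$ be a matrix over $\mathbb N$ with $r$ columns. Write $[\,]$ for the matrix with no rows, and $[F,f]$ for $F$ with a further last row $f$. Define

$$\begin{aligned}
\mathsf W_0&=\mathsf X, &\qquad \mathsf W_{k+1}&=\mathsf W_k;(\Delta\otimes\mathsf I);(\mathsf I\otimes\mathsf V),\\
\mathsf{tap}_\varepsilon&={\uparrow}, & \mathsf{tap}_{(f,k)}&=(\mathsf{tap}_f\otimes\mathsf I);(\mathsf I^r\otimes\mathsf W_k),\\
\mathsf{out}_{[\,]}&=\bot^r, & \mathsf{out}_{[F,f]}&=\mathsf{tap}_f;(\mathsf{out}_F\otimes\mathsf I).
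\end{aligned}$$

In a tap, an extra wire starts with value $0$ and crosses the bus. At a crossing $\mathsf W_k$ it picks up $k$ copies of the value on the wire crossed.

**Lemma 6.2.** *The terms $\mathsf W_k$, $\mathsf{tap}_f$ and $\mathsf{out}_F$ compute, respectively,*

$$(z,v)\mapsto(v,\,z+kv),\qquad u\mapsto(u,\,f\cdot u),\qquad u\mapsto Fu.$$

*Proof.* We follow the three recursions in order. The base cases are read off the table of constants. In the inductive cases, by Corollary 5.2, the left label determines the values on the successive interfaces:

$$\begin{aligned}
(z,v)&\mapsto(v,\,z+kv)\mapsto(v,\,v,\,z+kv)\mapsto(v,\,z+(k+1)v),\\
(u,v)&\mapsto(u,\,f\cdot u,\,v)\mapsto(u,\,v,\,f\cdot u+kv),\\
u&\mapsto(u,\,f\cdot u)\mapsto(Fu,\,f\cdot u).
\end{aligned}$$

The move exists iff all the entries in its line lie in $K$. Every intermediate entry is at most some entry at one of the two ends, and $K$ is downward closed. So the move exists iff the entries at the two ends lie in $K$. ∎

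### 6.2. Translating C/E and P/T nets

Let $N$ be a net. Order its $r$ transitions, so that multisets of transitions are vectors $u\in\mathbb N^r$. By linearity there are matrices $L,R$ and, for each place $p$, vectors $f_p,g_p\in\mathbb N^r$ such that

$${}^\bullet u=Lu,\qquad u^\bullet=Ru,\qquad (u^\circ)_p=f_p\cdot u,\qquad({}^\circ u)_p=g_p\cdot u.$$

To each place $p$, and to each pair of distinct contending transitions $s,t$, we associate a *stage* of sort $(r,r)$:

$$S_p=\mathsf{tap}_{f_p};(\mathsf I^r\otimes\bigcirc);\mathsf{tap}_{g_p}^\dagger,\qquad\qquad S_{s,t}=\mathsf{tap}_{s+t};(\mathsf I^r\otimes\bot).$$

```
          +-------+         u         +--------+
  u ======| tap_f |===================| tap_g† |====== u
          |       |-- f·u --( )-- g·u-|        |
          +-------+                   +--------+
```
*Figure 1. The stage of a place. The double line is the bus.*

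List all the stages, in any order, as $S_1,\dots,S_h$, and put

$$E^N\;=\;\mathsf{out}_L^\dagger\,;\,S_1\,;\,\cdots\,;\,S_h\,;\,\mathsf{out}_R .$$

We identify the buffer of $S_p$ with $p$, so that $E^N$ and $N$ have the same markings.

**Theorem 6.3.** *Let $N$ be a net and $x$ a marking.*

(i) *If $N_x\xrightarrow[\beta]{\alpha}N_y$, then $E^N_x\xrightarrow[\beta]{\alpha}E^N_y$.*

(ii) *If $E^N_x\xrightarrow[\beta]{\alpha}B$, then $B=E^N_y$ for some $y$ with $N_x\xrightarrow[\beta]{\alpha}N_y$.*

*Proof.* By Theorem 5.1(i), every move of $E^N_x$ ends in some $E^N_y$. By Lemma 6.2, every move of a stage shows the same vector on its two sides. So, by Corollary 5.2 and Lemma 6.2, $E^N_x\xrightarrow[\beta]{\alpha}E^N_y$ holds iff there is a single $u\in K^r$ such that:

(a) $u_s+u_t\in K$ for all distinct contending $s,t$;

(b) $Lu$, $Ru$ and all the $f_p\cdot u$ and $g_p\cdot u$ have their entries in $K$;

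(c) $\alpha=Lu$, $\beta=Ru$ and $x_p\,[f_p\cdot u,\ g_p\cdot u\rangle\,y_p$ for all $p$.

The vectors $u\in K^r$ satisfying (a) are exactly the steps of $N$. Every step satisfies (b), by (1). Finally, (c) is the condition in Definition 3.2. ∎

This completes the proof of the main theorem.

**Example 6.4.** Take a P/T net $N:1\to1$ with one place and two transitions. The first is attached to the left port and produces two tokens. The second is attached to the right port and consumes three. Then

$$E^N=\mathsf{out}^\dagger_{[(1,0)]}\,;\,\big(\mathsf{tap}_{(2,0)};(\mathsf I^2\otimes\bigcirc);\mathsf{tap}^\dagger_{(0,3)}\big)\,;\,\mathsf{out}_{[(0,1)]}.$$

When the transitions fire $a$ and $b$ times, the interfaces carry, from left to right, $a$, $(a,b)$, $(a,b,2a)$, $(a,b,3b)$, $(a,b)$ and $b$.

**Corollary 6.5.**

(i) *Bisimilarity is a congruence for series and parallel composition, on marked nets and on terms.*

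(ii) *In both P/T settings, every marked net is bisimilar to a term built from $\langle0\rangle$, $\langle1\rangle$ and the ten stateless constants.*

*Proof.* (i) Relate $A;B$ to $A';B'$ whenever $A$ is bisimilar to $A'$ and $B$ to $B'$, and likewise for $\otimes$. These relations are bisimulations, by Theorem 3.5 for nets and Corollary 5.2 for terms.

(ii) As in [5, Example 7.5], relating $\langle x+x'\rangle$ to $\Lambda;(\langle x\rangle\otimes\langle x'\rangle);\mathsf V$ gives a bisimulation. Moves of the two buffers add up to a move of $\langle x+x'\rangle$. Conversely, a move with label $a/b$ splits into $a/(b-b')$ and $0/b'$, where $b'=\min(b,x')$. By (i), we can split the buffers of $E^N_x$ until each holds at most one token. ∎

**Remark 6.6.** In the strong C/E setting, Theorems 5.1 and 6.3 use only two facts about the place rule: it has labels in $K$, and it coincides with (Buf). We may therefore add $0\,[1,1\rangle\,0$, or $1\,[1,1\rangle\,1$, or both, to the place rule and to (Buf). This proves the correspondence for the three intermediate semantics outlined in [5, Remark 6.3].

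## 7. Related work

**Composable nets.** The statements, the two models and the translation from terms to nets are due to [4, 5, 13]. So is the decomposition into minimal synchronisations in Theorem 3.5, where we have only merged the C/E and P/T arguments. Reflexive contention is taken from [12, 14]. Viewing a net as the synchronisation of one-place nets is an idea of Mazurkiewicz [10], and the circuit $E^N$ realises it with connectors. Chains of one-place components are used in [12] for particular families of nets. An earlier encoding of P/T nets in an algebra of transition systems with boundaries is given in [7].

**Connectors.** The closest later treatment that we know is the resource calculus of Bonchi, Holland, Piedeleu, Sobociński and Zanasi [1, 11]. It interprets stateless diagrams as additive relations over $\mathbb N$ and replaces relational forms by diagrams for matrices. Our vector notation follows this view. State is handled there by feedback around a stateless diagram, within an equational theory of string diagrams. The stateless connectors with $0/1$ signals are recovered in [2] by adding an affine generator. These works obtain complete axiomatisations, which we do not. For the correspondence itself, the present proof needs neither feedback nor any equation between diagrams, and it covers $0/1$ signals by the last two sentences of the proof of Lemma 6.2.

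**Wires.** Building linear maps from copying and addition is classical; see for instance Lafont [9]. The crossing $\mathsf W_k$ is the inner-product cell of systolic arrays [8].

## 8. Conclusions

Once the place rule is isolated, the four correspondences between connectors and nets become one. Terms translate to nets because synchronisations are sums of minimal ones. Nets translate to terms because the firing rule is a conjunction of conditions on one vector, and series composition along a bus expresses that conjunction. We have not investigated whether the tile semantics of [5] admits an equally short treatment.

## Appendix A. Details from Section 3 (equal footprints)

In [5], distinct transitions are assumed to have distinct footprints, and composition retains just one transition for each footprint. Theorem 6.3 holds for all nets, so it covers these nets too. The proof of Theorem 5.1 uses composition only through Theorem 3.5. It therefore remains valid if each composite is replaced by a net with the same places and the same moves.

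When $K=\mathbb N$, deleting duplicates is such a replacement, because in any step a deleted transition can be exchanged for its retained twin. In these three settings Theorem 5.1 thus holds for the translation of [5] exactly as defined there.

In the strong C/E setting, twins can be in contention with different transitions. Consider

$$A=\big((\top;\Lambda)\otimes(\top;\Lambda)\big);(\mathsf I\otimes\mathsf V\otimes\mathsf I).$$

The outermost composition has four minimal synchronisations $w_1,\dots,w_4$, with right connections $100$, $010$, $010$ and $001$. Apart from the diagonal, contention consists of $w_1\mathrel{\#}w_2$, $w_2\mathrel{\#}w_3$ and $w_3\mathrel{\#}w_4$. The term $A$ has moves with right labels $110$ and $011$, and the only steps with these labels are $w_1+w_3$ and $w_2+w_4$. Deleting either of the twins $w_2,w_3$ loses a move. Theorems 3.8 and 8.1 of [5] must therefore be read without the deletion, and this is the form proved above.

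Distinct footprints can still be had if they are wanted. Replace each composite C/E net by the net on the same places that has one transition for each distinct footprint of a non-zero step, with all transitions in contention. The steps of the two nets have the same set of footprints, so their moves agree. Hence both directions of the correspondence also hold for the class of C/E nets with distinct footprints.
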